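\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Stability of subsonic motion]{A short proof of the stability of subsonic motion of a particle interacting with a wave field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A heavy particle coupled to the sound waves of a Bose--Einstein condensate can travel at any constant subsonic velocity.
Egli, Fr\"ohlich, Gang, Shao and Sigal showed that such motion is asymptotically stable.
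We give a short, self-contained proof of their theorem.
An energy identity keeps the velocity near its initial value, and one weighted $L^2$ estimate in time then gives the decay of the acceleration.
The interaction need be neither weak nor spherically symmetric.
\end{abstract}

\maketitle

\section{Introduction}

A particle that crosses a Bose--Einstein condensate more slowly than sound should feel no lasting friction.
After a small disturbance, it should shed some radiation and return to uniform motion.
A classical model of this situation couples the position $X_t\in\R^3$ and momentum $P_t\in\R^3$ of the particle to a field $\beta_t:\R^3\to\C$ through
\begin{equation}\label{eq.model}
\begin{gathered}
M\dot X_t=P_t,\qquad \dot P_t=\int_{\R^3}\nabla W(x-X_t)\Re\beta_t(x)\dd x,\\
i\dot\beta_t=-\Delta\beta_t+\mu\Re\beta_t+W(\cdot-X_t).
\end{gathered}
\end{equation}
The particle has mass $M>0$ and velocity $v_t=P_t/M$, the potential $W$ is real, and sound travels at speed $\sqrt\mu>0$.
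For each $|v|<\sqrt\mu$ there is an explicit \emph{inertial solution} $X_t=vt$, $\beta_t=\gamma_v(\cdot-vt)$.

Our purpose is to give a simpler proof of the main result of Egli, Fr\"ohlich, Gang, Shao and Sigal \cite[Theorems 1.2 and 3.3]{EFGSS}, the asymptotic stability of these solutions.
Here is the statement for smooth data. The full statement is Theorem \ref{thm.main}.

\begin{thm}[Stability of subsonic motion]\label{thm.intro}
Let $W$ be a real Schwartz function whose Fourier transform has no zeros, and let $X_0=0$ and $|v_0|<\sqrt\mu$.
Suppose that $\beta_0-\gamma_{v_0}$ is a Schwartz function and that $\|\br{x}^4(\beta_0-\gamma_{v_0})\|_{L^2}$ is small enough.
Then there is a line $\bar X_t=\bar X_0+v_\infty t$, with $|v_\infty|<\sqrt\mu$, such that for all $t\ge0$,
\begin{gather*}
|v_t-v_\infty|\lesssim\br{t}^{-3},\qquad |X_t-\bar X_t|\lesssim\br{t}^{-2},\\
\|\Re[\beta_t-\gamma_{v_\infty}(\cdot-\bar X_t)]\|_{L^\infty}\lesssim\br{t}^{-3/2},\qquad
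\|\Im[\beta_t-\gamma_{v_\infty}(\cdot-\bar X_t)]\|_{L^\infty}\lesssim\br{t}^{-1}.
\end{gather*}
\end{thm}

The only earlier proof we know is that of \cite{EFGSS}.
It writes an equation with memory for $\dot v$ as a convolution equation with two nonlinear remainders, and it builds a causal resolvent kernel that decays like $t^{-4}$.
This requires continuing a symbol to a half-plane, excluding zeros there, bounding four derivatives of the symbol at high frequency, and shifting a contour.
The remainders are then expanded and estimated under a bootstrap assumption on the decay rate.
The field is treated by Littlewood--Paley theory and the dyadic dispersive estimate of Gustafson, Nakanishi and Tsai \cite{GNT}.

We start from the same equation for $\dot v$, but need none of these steps.
\begin{itemize}
\item An energy identity confines $v_t$ to a small ball for all time, before any decay of $\dot v_t$ is known.
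\item We never construct a resolvent. Plancherel's theorem bounds the convolution operator from below on $L^2(\R)$, using real frequencies only. This bound survives small changes of the kernel. Both the drift of the velocity and conjugation by a slowly varying weight are such changes, and a weight centered at time $T$ gives the decay of $\dot v_T$.
\item The dispersive estimate for the field comes from one integration by parts and van der Corput's lemma.
\end{itemize}

Several ingredients come from earlier work.
The change of variables in Section \ref{sec.cov} is from \cite{GNT}.
From \cite{EFGSS} we take the equation with memory, the sign property behind Lemma \ref{lem.lower}, and the reflection of the radial variable in Appendix \ref{sec.subsonic}; we apply that reflection to the initial data as well as to the memory kernel.
The use of energy and momentum to prove orbital stability in particle--field systems is found in Komech and Spohn \cite{KS}.
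Conjugation by weights is the idea of Combes and Thomas \cite{CT}, and Sj\"ostrand \cite{Sj} used slowly varying cutoffs to transfer lower bounds in his proof of Wiener's lemma.
We prove everything that we use, apart from textbook facts.

Other work on \eqref{eq.model} does not cover Theorem \ref{thm.intro}.
Fr\"ohlich and Gang \cite{FG} give a short proof of convergence to ballistic motion, also using energy conservation to keep the speed subsonic, but they assume weak coupling, so that the whole memory term is small.
L\'eger \cite{L} allows any initial speed, at weak coupling in dimension five.
For a particle coupled to the wave equation, see \cite{IKS} for weak coupling and \cite{IKV} for an approach by symplectic projection.

\subsection{Notations}

We write $\br{x}=(1+|x|^2)^{1/2}$, $f^X=f(\cdot-X)$, $\|f\|_p=\|f\|_{L^p}$ and $\|f\|_{(n)}=\|\br{x}^nf\|_2$.
The Fourier transform is $\hat f(\xi)=(2\pi)^{-3/2}\int e^{-ix\cdot\xi}f(x)\dd x$, and $\xi=\rho\theta$ with $\theta\in\Sph^2$ denotes polar coordinates.
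Constants in $\lesssim$ may depend on $W$ and $v_0$.
Only in Theorem \ref{thm.intro} do they also depend on $M$, $\mu$ and $\beta_0$.
We use the inequality
\begin{equation}\label{eq.conv}
\int_\R\br{t-s}^{-\alpha}\br{s}^{-\alpha'}\dd s\lesssim\br{t}^{-\alpha},\qquad 0\le\alpha\le\alpha',\quad\alpha'>1,
\end{equation}
which follows by splitting the integral at $|t-s|=|t|/2$.

\section{Basic Properties of the Equations}

\subsection{Transformations}

We take $X_0=0$ throughout.
With $\Lambda=M^{-1/2}\mu^{-3/4}$, replace $X_t$, $\beta_t(x)$ and $W(x)$ by
\[
\sqrt\mu\,X_{t/\mu},\qquad \Lambda\beta_{t/\mu}(x/\sqrt\mu),\qquad \Lambda\mu^{-1}W(x/\sqrt\mu).
\]
This divides velocities by $\sqrt\mu$ and reduces \eqref{eq.model} to the case $M=\mu=1$, which we assume from now on.

\subsection{A Change of Variables}\label{sec.cov}

Define the symbols
\[
u=\rho/\br{\rho},\qquad h=\rho\br{\rho},\qquad h_p=h-p\cdot\xi\quad(p\in\R^3),
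\]
and note that $h_p\ge(1-|p|)h$.
Let $U$ and $H$ be the Fourier multipliers with symbols $u$ and $h$.
Then $B=U^{-1}\Re\beta+i\Im\beta$ satisfies $i\dot B_t=HB_t+W^{X_t}$, and we recover $\beta$ from $\Re\beta=\Re UB$, $\Im\beta=\Im B$.
In terms of $b_t=e^{i\xi\cdot X_t}\hat B_t$, the system becomes
\begin{equation}\label{eq.b}
i\dot b_t=h_{v_t}b_t+\hat W,\qquad \dot v_t=\F[b_t],\qquad
\F[b]:=\Im\int_{\R^3}\xi\,u\,\overline{\hat W}\,b\dd\xi.
\end{equation}
The first equation is a scalar ODE for each fixed $\xi$.

\subsection{Global Well-Posedness}

The energy space for $(\Re\beta,\Im\beta)$ is $H^1\times\dot H^1$, which corresponds to $B\in\dot H^1$.
The following is proved in Appendix \ref{sec.gwp}.

\begin{proposition}\label{prop.gwp}
Let $W\in H^1$, $B_0\in\dot H^1$ and $v_0\in\R^3$.
There is a unique solution with $X\in C^2([0,\infty);\R^3)$ and $B\in C([0,\infty);\dot H^1)$.
Its acceleration grows at most linearly in $t$.
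\end{proposition}

\section{The Main Result}

\subsection{Inertial Solutions}

Let $W\in H^1\cap L^1$ and $|v|<1$.
Since its integrand is real,
\begin{equation}\label{eq.noforce}
\F[\hat W/h_v]=0.
\end{equation}
Hence $v_t\equiv v$, $b_t\equiv-\hat W/h_v$ solves \eqref{eq.b}, and it is the only stationary solution with this velocity.
The corresponding profile is
\[
\gamma_v=\Re UG_v+i\Im G_v,\qquad \hat G_v=-\hat W/h_v.
\]
The spatial decay of $\gamma_v$ and the cases $|v|\ge1$ are the subject of a separate result, \cite[Theorem 3.1]{EFGSS}, which we neither use nor reprove.

\subsection{Stability of Subsonic Inertial Solutions}

\begin{thm}\label{thm.main}
Let $W\in H^1(\R^3)$ be real, with $\|W\|_{(6)}<\infty$ and $\hat W(\xi)\ne0$ for $\xi\ne0$, and let $|v_0|<1$.
There is $\varepsilon_0>0$, depending on $W$ and $v_0$, with the following property.
Suppose that $\beta_0\in H^1(\R^3)$ and that $\delta_0=\beta_0-\gamma_{v_0}$ satisfies
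\[
\varepsilon:=\|\delta_0\|_{(4)}<\varepsilon_0.
\]
Then the solution is global, and there is a line $\bar X_t=\bar X_0+v_\infty t$, with $|v_\infty|<1$, such that
\begin{equation}\label{eq.particle}
|\dot v_t|\lesssim\varepsilon\br{t}^{-4},\qquad
|v_t-v_\infty|\lesssim\varepsilon\br{t}^{-3},\qquad
|X_t-\bar X_t|\lesssim\varepsilon\br{t}^{-2}
\end{equation}
for $t\ge0$. Moreover, for $t>0$,
\begin{equation}\label{eq.field}
\|\Re(\beta_t-\gamma_{v_\infty}^{\bar X_t})\|_\infty\lesssim\varepsilon t^{-3/2},\qquad
\|\Im(\beta_t-\gamma_{v_\infty}^{\bar X_t})\|_\infty\lesssim\varepsilon(t^{-1}+t^{-3/2}).
\end{equation}
If $\hat\delta_0\in L^1$, these two norms are also bounded on $0\le t\le1$.
\end{thm}

This implies Theorem \ref{thm.intro}.
If $W$ is spherically symmetric, we may rotate $v_0$ onto a fixed axis, so $\varepsilon_0$ depends only on $W$ and $|v_0|$.

\begin{remark}
The weights $6$ and $4$ are those of \cite{EFGSS}.
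That paper also assumes spherical symmetry and, for the field, $\nabla\delta_0\in L^1$, and it loses an arbitrarily small power of $t$ in the imaginary part.

The field bounds in \cite[Theorem 3.3]{EFGSS} are written with powers of $1+t$, although the proof there gives powers of $t$.
For rough data they must be read away from $t=0$, since a small multiple of $(1+i)|x|^{-1/4}e^{-|x|^2}$ is an admissible, unbounded $\delta_0$.
For the smooth data of \cite[Theorem 1.2]{EFGSS}, Theorem \ref{thm.main} gives them for all $t\ge0$.
\end{remark}

\section{Proof of Theorem \ref{thm.main}}

\subsection{Setup and Outline}

Let $c=(1+|v_0|)/2$, and consider the global solution of Proposition \ref{prop.gwp}.
As long as $|v_t|\le c$, put $d_t=b_t+\hat W/h_{v_t}$.
Writing $f_1=\Re\delta_0$ and $f_2=\Im\delta_0$, we get from \eqref{eq.b} and \eqref{eq.noforce} that
\[
d_0=u^{-1}\hat f_1+i\hat f_2,\qquad
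\dot d_t=-ih_{v_t}d_t+\frac{\xi\cdot\dot v_t}{h_{v_t}^2}\hat W,\qquad
\dot v_t=\F[d_t].
\]
Let $v_{t,s}=(X_t-X_s)/(t-s)$ be the mean velocity on $[s,t]$.
Solving the ODE gives
\begin{equation}\label{eq.d}
d_t=e^{-ith_{v_{t,0}}}d_0+\int_0^te^{-i(t-s)h_{v_{t,s}}}\frac{\xi\cdot\dot v_s}{h_{v_s}^2}\hat W\dd s.
\end{equation}
Applying $\F$, we obtain the equation with memory
\begin{equation}\label{eq.memory}
\dot v_t+\int_0^tK(t-s;v_{t,s},v_s)\,\dot v_s\dd s=r(t),
\end{equation}
where
\[
r(t)=\F[e^{-ith+i\xi\cdot X_t}d_0],\qquad
K(\tau;p,q)=\int_{\R^3}\xi\xi^{T}\,\frac{u|\hat W|^2}{h_q^2}\sin(\tau h_p)\dd\xi.
\]
By dominated convergence, the matrix $K$ is jointly continuous for $|p|,|q|\le c$.

Proposition \ref{prop.subsonic}, a nonstationary phase estimate, gives
\begin{equation}\label{eq.rK}
\begin{aligned}
|r(t)|&\lesssim\varepsilon\br{t}^{-4}&&\text{if }|X_t|\le ct,\\
|K(\tau;p,q)|&\lesssim\br{\tau}^{-6}&&\text{if }|p|,|q|\le c.
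\end{aligned}
\end{equation}
Indeed, for the component $r_j$ we apply it with $n=4$, $p=v_{t,0}$ and
\[
(f,m)=(f_1,\rho\theta_j)\quad\text{and}\quad(f,m)=(f_2,i\rho^2\br{\rho}^{-1}\theta_j).
\]
For the entry $K_{jl}$ we take $n=6$, $f=W$ and $m=\rho\br{\rho}^{-1}(\br{\rho}-q\cdot\theta)^{-2}\theta_j\theta_l$.

In Section \ref{sec.acc} we show that $\dot v$ decays as fast as $r$.
In Section \ref{sec.field} we insert this information into \eqref{eq.d} to estimate the field.

\subsection{Decay of the Acceleration}\label{sec.acc}

Set $K_0(\tau)=K(\tau;v_0,v_0)$ for $\tau\ge0$, and $K_0(\tau)=0$ for $\tau<0$.
We need two lemmas, which are proved at the end of this subsection.

\begin{lemma}\label{lem.speed}
Let $0<\eta\le c-|v_0|$.
If $\varepsilon$ is small enough, depending on $\eta$, $W$ and $v_0$, then $|v_t-v_0|<\eta$ for all $t\ge0$.
\end{lemma}

\begin{lemma}\label{lem.lower}
There is $\kappa>0$ such that $\|g+K_0*g\|_2\ge\kappa\|g\|_2$ for all $g\in L^2(\R;\C^3)$.
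\end{lemma}

For $0<\eta\le c-|v_0|$ and $\tau\ge0$, define
\[
E_\eta(\tau)=\max_{|p-v_0|,\,|q-v_0|\le\eta}
\Big\{|K(\tau;p,q)-K_0(\tau)|+\big[(1+\eta\tau)^4-1\big]|K(\tau;p,q)|\Big\}.
\]
By \eqref{eq.rK}, $E_\eta(\tau)\lesssim\br{\tau}^{-2}$ uniformly in $\eta$.
By continuity, $E_\eta\to0$ pointwise as $\eta\to0$.
Dominated convergence therefore lets us fix $\eta$, depending only on $W$ and $v_0$, with $\|E_\eta\|_1\le\kappa/2$.
Let $\varepsilon_0$ be the threshold that Lemma \ref{lem.speed} provides for this $\eta$.
Then every $v_s$ and $v_{t,s}$ lies within $\eta$ of $v_0$, so \eqref{eq.d}--\eqref{eq.rK} apply at all times.

Fix $T\ge0$, and set
\[
w(t)=(1+\eta|t-T|)^{-4},\qquad g(t)=w(t)\dot v_t\ \ (t\ge0),\qquad g(t)=0\ \ (t<0).
\]
Since $\dot v$ grows at most linearly, $g\in L^2(\R)$.
Multiplying \eqref{eq.memory} by $w(t)$ gives, for $t\ge0$,
\[
(g+K_0*g)(t)=w(t)r(t)+\int_0^t\Big[K_0(t-s)-\frac{w(t)}{w(s)}K(t-s;v_{t,s},v_s)\Big]g(s)\dd s,
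\]
and the left side vanishes for $t<0$.
Because $|w(t)/w(s)-1|\le(1+\eta|t-s|)^4-1$, the matrix in brackets has norm at most $E_\eta(t-s)$.
Lemma \ref{lem.lower} and Young's inequality yield
\[
\kappa\|g\|_2\le\|wr\|_{L^2(0,\infty)}+\tfrac\kappa2\|g\|_2.
\]
Hence $\|g\|_2\lesssim\varepsilon\br{T}^{-4}$, by \eqref{eq.rK} and \eqref{eq.conv} with $\alpha=\alpha'=8$.
Now use \eqref{eq.memory} at $t=T$, together with the Cauchy--Schwarz inequality:
\[
|\dot v_T|\lesssim|r(T)|+\int_0^T\br{T-s}^{-2}|g(s)|\dd s\lesssim\varepsilon\br{T}^{-4}.
\]
This is the first bound in \eqref{eq.particle}.
The other two follow by integration, with
\[
v_\infty=v_0+\int_0^\infty\dot v_s\dd s,\qquad \bar X_0=\int_0^\infty(v_s-v_\infty)\dd s,
\]
and we have $|v_\infty|\le c<1$.

\subsubsection{Proof of Lemma \ref{lem.speed}}

The energy of $\delta_0$ need not be small, since no derivative enters $\varepsilon$.
We therefore subtract the free wave as well as the initial profile, and put
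\[
z_t=b_t+\hat W/h_{v_0}-e^{-ith+i\xi\cdot X_t}d_0.
\]
This is defined for all $t\ge0$. By \eqref{eq.b} and \eqref{eq.noforce},
\[
z_0=0,\qquad i\dot z_t=h_{v_t}z_t+\frac{(v_t-v_0)\cdot\xi}{h_{v_0}}\hat W,\qquad \F[z_t]=\dot v_t-r(t).
\]
Thus, for each $\xi$,
\[
uh_{v_0}\,\partial_t|z_t|^2=-2(v_t-v_0)\cdot\Im\big(\xi\,u\,\overline{\hat W}z_t\big).
\]
Integrate in time and then in $\xi$. Fubini's theorem applies because $\|\xi z_t\|_2$ is locally bounded, and we get the energy identity
\[
|v_t-v_0|^2+\int_{\R^3}uh_{v_0}|z_t|^2\dd\xi=2\int_0^t(v_s-v_0)\cdot r(s)\dd s.
\]
The integral on the left is nonnegative, since $|v_0|<1$.
If there were a first time $t$ with $|v_t-v_0|=\eta$, then \eqref{eq.rK} would apply on $[0,t]$ and give $\eta^2\lesssim\eta\varepsilon$.
This is impossible for small $\varepsilon$. \qed

\subsubsection{Proof of Lemma \ref{lem.lower}}

Since $K_0\in L^1$, the matrix
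\[
A(\omega)=I+\int_0^\infty e^{-i\omega\tau}K_0(\tau)\dd\tau
\]
is continuous on $\R$ and tends to $I$ at infinity.
If every $A(\omega)$ is invertible, the inverses are therefore uniformly bounded, and Plancherel's theorem gives the lemma.
So it suffices to show that $\zeta^*A(\omega)\zeta\ne0$ for $\omega\in\R$ and $0\ne\zeta\in\C^3$.

On each ray $\xi=\rho\theta$ we have $\partial_\rho h_{v_0}\ge1-|v_0|$, so we can use $\lambda=h_{v_0}(\xi)\in(0,\infty)$ as the radial variable.
For $\tau\ge0$ this gives
\[
\zeta^*K_0(\tau)\zeta=\int_0^\infty S(\lambda)\sin(\tau\lambda)\dd\lambda,\qquad
S(\lambda)=\int_{\Sph^2}\frac{|\xi\cdot\zeta|^2\,u\,|\hat W|^2\rho^2}{\lambda^2\,\partial_\rho h_{v_0}}\bigg|_{h_{v_0}(\rho\theta)=\lambda}\dd\theta.
\]
The function $S$ is continuous and integrable on $(0,\infty)$.
It is strictly positive, because $\hat W\ne0$ away from the origin.
Its sine transform is integrable, so Fourier inversion gives
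\[
\Im\zeta^*A(\omega)\zeta=-\tfrac\pi2\operatorname{sgn}(\omega)\,S(|\omega|)\ne0\qquad(\omega\ne0).
\]
At $\omega=0$, inserting a factor $e^{-\nu\tau}$ gives
\[
\zeta^*A(0)\zeta=|\zeta|^2+\lim_{\nu\searrow0}\int_0^\infty\frac{\lambda S(\lambda)}{\lambda^2+\nu^2}\dd\lambda\ge|\zeta|^2.
\]
This proves the lemma. \qed

\subsection{Asymptotics of the Field}\label{sec.field}

Let $Z_t=B_t-G_{v_\infty}^{\bar X_t}$.
The two functions in \eqref{eq.field} are $\Re UZ_t$ and $\Im Z_t$.
Define $\Gamma_q$ by $\hat\Gamma_q=\xi h_q^{-2}\hat W$.
Multiplying \eqref{eq.d} by $e^{-i\xi\cdot X_t}$, we find
\begin{equation}\label{eq.Z}
Z_t=e^{-itH}(U^{-1}f_1+if_2)+\int_0^te^{-i(t-s)H}\,\dot v_s\cdot\Gamma_{v_s}^{X_s}\dd s+\big(G_{v_t}^{X_t}-G_{v_\infty}^{\bar X_t}\big).
\end{equation}
We estimate the three terms with Proposition \ref{prop.disp} and the Cauchy--Schwarz bound
\begin{equation}\label{eq.L1}
\|\rho h^{-2}\hat W\|_1+\|\rho h^{-1}\hat W\|_1\lesssim\|W\|_{H^1}.
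\end{equation}

\subsubsection{The Free Wave}

We have $\|f_j\|_1\lesssim\varepsilon$.
Proposition \ref{prop.disp}, with $\sigma=0,-1$ for $UZ_t$ and $\sigma=1,0$ for $Z_t$, shows that the first term of \eqref{eq.Z} obeys \eqref{eq.field}.
If $\hat\delta_0\in L^1$, then $d_0\in L^1$, so its contributions are also bounded uniformly in $t\ge0$.

\subsubsection{The Radiated Wave}

We claim that $\|U^{4/3}\Gamma_q\|_1\lesssim1$ for $|q|\le c$.
Up to a constant, $U^{4/3}\Gamma_q=\Psi*W$, where $\hat\Psi=u^{4/3}\xi h_q^{-2}$.
The derivatives of $\hat\Psi$ of order $j\le2$ are $O(\rho^{1/3-j})$ for $\rho\le1$ and $O(\rho^{-3})$ for $\rho\ge1$, uniformly in $q$.
So $\hat\Psi$ has two weak derivatives in $L^{5/3}(\R^3)$, as $(5/3)^2<3$.
The inequalities of H\"older and Hausdorff--Young give
\[
\|\Psi\|_1\le\|\br{x}^{-2}\|_{5/3}\|\br{x}^2\Psi\|_{5/2}\lesssim\|(1-\Delta)\hat\Psi\|_{5/3}\lesssim1,
\]
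and the claim follows because $W\in L^1$.

Using \eqref{eq.L1} for $0\le\tau\le1$, and Proposition \ref{prop.disp} with $\sigma=1/3$ and $\sigma=4/3$ for $\tau\ge1$, we obtain
\[
\|e^{-i\tau H}U\Gamma_q\|_\infty\lesssim\br{\tau}^{-3/2},\qquad
\|e^{-i\tau H}\Gamma_q\|_\infty\lesssim\br{\tau}^{-1}.
\]
By \eqref{eq.particle} and \eqref{eq.conv}, the integral in \eqref{eq.Z} contributes $O(\varepsilon\br{t}^{-3/2})$ to $\|UZ_t\|_\infty$ and $O(\varepsilon\br{t}^{-1})$ to $\|Z_t\|_\infty$.

\subsubsection{Completion of the Proof}

The Fourier transform of the last term in \eqref{eq.Z} is bounded pointwise by a constant times
\[
\big(|v_t-v_\infty|\,\rho h^{-2}+|X_t-\bar X_t|\,\rho h^{-1}\big)|\hat W|.
\]
By \eqref{eq.particle}, \eqref{eq.L1} and $u\le1$, this term contributes $O(\varepsilon\br{t}^{-2})$ to both norms.
Theorem \ref{thm.main} is proved. \qed

\appendix

\section{Global Well-Posedness}\label{sec.gwp}

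\begin{proof}[Proof of Proposition \ref{prop.gwp}]
For a given continuous path $X$, the field equation has exactly one solution in $C([0,\infty);\dot H^1)$, namely
\[
B_t=e^{-itH}B_0-i\int_0^te^{-i(t-s)H}W^{X_s}\dd s.
\]
(It is also continuous in any other space $\{f:\hat f\in L^2(\varpi\dd\xi)\}$, with $\varpi$ a weight, that contains $B_0$ and $W$. This covers the spaces used in \cite{EFGSS}.)
The system is thus equivalent to
\[
\ddot X_t=F_0(t,X_t)+\int_0^tF_1(t-s,X_t-X_s)\dd s,
\]
where $F_0(t,y)=\F[e^{-ith+i\xi\cdot y}\hat B_0]$ and $F_1(t,y)=\F[-ie^{-ith+i\xi\cdot y}\hat W]$.
Since $\rho\br{\rho}|\hat W|(|\hat B_0|+|\hat W|)\in L^1$, both functions are bounded and continuous, and they are globally Lipschitz in $y$, uniformly in $t$.
After two integrations in time, Picard iteration converges on every bounded interval, and Gronwall's inequality gives uniqueness.
Finally, $|\ddot X_t|\le\|F_0\|_\infty+t\|F_1\|_\infty$.
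\end{proof}

\section{Decay Estimates}

\subsection{A Subsonic Decay Estimate}\label{sec.subsonic}

\begin{proposition}\label{prop.subsonic}
Let $n\ge1$ be an integer, and let $|p|\le c<1$.
Let $W\in H^1$ and $f$ be real, with $\|W\|_{(n)}$ and $\|f\|_{(n)}$ finite.
Suppose that $m\in C^\infty(\R\times\Sph^2)$ satisfies
\[
m(-\rho,\theta)=-\overline{m(\rho,\theta)},\qquad |\partial_\rho^jm|\le C_m\br{\rho}\quad(0\le j\le n).
\]
Then for $t\ge0$, with a constant depending only on $n$, $c$, $C_m$ and $W$,
\[
\Big|\Im\int_{\R^3}e^{-ith_p}\,m(\rho,\theta)\,\overline{\hat W}\hat f\dd\xi\Big|\lesssim\br{t}^{-n}\|f\|_{(n)}.
\]
\end{proposition}

\begin{proof}
The integral is at most $C_m\|W\|_{H^1}\|f\|_2$ in modulus.
By density, it is therefore enough to prove the bound $C(n,c,C_m)\,t^{-n}\|W\|_{(n)}\|f\|_{(n)}$ for real Schwartz functions $W$ and $f$.

Put $Q=\overline{\hat W}\hat f$, so that $Q(-\xi)=\overline{Q(\xi)}$.
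The phase $\phi(\rho)=\rho(\br{\rho}-p\cdot\theta)$ is smooth and odd on $\R$.
Hence the imaginary part in question equals
\[
\frac1{2i}\int_{\Sph^2}\int_{-\infty}^\infty e^{-it\phi(\rho)}\,m(\rho,\theta)\,\rho^2Q(\rho\theta)\dd\rho\dd\theta.
\]
We have $\phi'\ge(1-c)\br{\rho}$, and the higher derivatives of $\phi$ are bounded.
So $1/\phi'$ and $m/\phi'$ are bounded, together with their first $n$ derivatives.
Integrating by parts $n$ times bounds the last expression by a constant times
\[
t^{-n}\sum_{j\le n}\int_{\Sph^2}\int_\R\big|\partial_\rho^j[\rho^2Q(\rho\theta)]\big|\dd\rho\dd\theta.
\]
Expand by the Leibniz rule.
Where a factor $\rho$ has been lost, restore it with the inequality $\int_\R|\rho|^k|\psi|\le\int_\R|\rho|^{k+1}|\psi'|$, $k=0,1$, which holds for Schwartz $\psi$ by the fundamental theorem of calculus.
The sum is then at most a constant times $\sum_{j\le n}\|\nabla^jQ\|_{L^1(\R^3)}$.
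By the Cauchy--Schwarz inequality, this is at most a constant times $\|W\|_{(n)}\|f\|_{(n)}$.
\end{proof}

\subsection{A Dispersive Decay Estimate}

We use van der Corput's lemma \cite[Chapter VIII, \S1.2]{St}: if $\phi$ is real and smooth, and $|\phi''|\ge\lambda>0$ on a bounded interval $J$, then $|\int_Je^{i\phi}|\le C\lambda^{-1/2}$ with an absolute constant $C$.
A frequency-localized counterpart of the next estimate is in \cite{GNT}.

\begin{proposition}\label{prop.disp}
For $f\in L^1\cap L^2(\R^3)$ and $t>0$, with constants depending only on $\sigma$,
\[
\|e^{-itH}U^{-\sigma}f\|_\infty\lesssim
\begin{cases}
t^{-3/2}\|f\|_1,&\sigma<1/2,\\
(t^{-1}+t^{-3/2})\|f\|_1,&\sigma<3/2.
\end{cases}
\]
\end{proposition}

\begin{proof}
Since $u^{-\sigma}\hat f\in L^2$, it suffices to bound the convolution kernel $\Phi$ of the multiplier $e^{-ith-\nu\rho}u^{-\sigma}$ in $L^\infty$, uniformly for $0<\nu\le1$.
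With primes denoting $\partial_\rho$,
\[
h'=\br{\rho}(1+u^2),\qquad h''=u(3-u^2)\ge2u,\qquad \rho u'=u(1-u^2).
\]
Put $a=e^{-\nu\rho}u^{1-\sigma}/(1+u^2)$.
Polar coordinates and one integration by parts give
\begin{align*}
2\pi^2\Phi(x)&=\int_0^\infty e^{-ith}h'\,a\,\frac{\sin(\rho|x|)}{|x|}\dd\rho\\
&=\frac1{it}\int_0^\infty e^{-ith}\Big[a\cos(\rho|x|)+\rho a'\int_0^1\cos(s\rho|x|)\dd s\Big]\dd\rho.
\end{align*}
It remains to estimate $\int_0^\infty e^{i(y\rho-th)}\chi\dd\rho$, uniformly in $y\in\R$, for $\chi=a$ and $\chi=\rho a'$.
Each $\chi$ is a sum of terms $u^{1-\sigma}\psi(u)(\nu\rho)^je^{-\nu\rho}$, with $\psi\in C^\infty[0,1]$ and $j\in\{0,1\}$.
As $u$ is increasing, we have, uniformly in $\nu$,
\[
|\chi|+\rho|\chi'|\lesssim\rho^{1-\sigma}\quad(0<\rho\le1),\qquad \int_1^\infty|\chi'|\dd\rho\lesssim1.
\]
By van der Corput's lemma, $|\int_s^Re^{i(y\rho-th)}\dd\rho|\lesssim(tu(s))^{-1/2}$ for $0<s<R$.
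Writing $\chi(\rho)=\chi(\alpha)+\int_\alpha^\rho\chi'$ with $\alpha>0$, exchanging the integrals and letting $R\to\infty$, we get
\[
\Big|\int_\alpha^\infty e^{i(y\rho-th)}\chi\dd\rho\Big|
\lesssim t^{-1/2}\Big(\frac{|\chi(\alpha)|}{u(\alpha)^{1/2}}+\int_\alpha^\infty\frac{|\chi'|}{u^{1/2}}\dd\rho\Big).
\]
If $\sigma<1/2$, the expression in parentheses stays bounded as $\alpha\to0$, so $|\Phi|\lesssim t^{-3/2}$.
If $\sigma<3/2$, take $\alpha=1$ and use $\int_0^1|\chi|\dd\rho\lesssim1$, which gives $|\Phi|\lesssim t^{-1}+t^{-3/2}$.
\end{proof}

\end{document}
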